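\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}
\newcommand{\OO}{\boldsymbol{O}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\PS}{\boldsymbol{S}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\llangle}{\langle\langle}
\newcommand{\rrangle}{\rangle\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[An elementary construction of Heckoid groups]
{An elementary construction of Heckoid groups and of epimorphisms onto them}
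\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32, 30F40}

\begin{abstract}
Lee and Sakuma proved that Heckoid groups are geometrically finite
Kleinian groups with two parabolic generators, and constructed
epimorphisms onto them from $2$-bridge link groups.
We give short proofs of both results, for all slopes and indices.
No hyperbolization theorem is used. A continuity argument in one complex
variable selects a root of a polynomial, and this root determines ideal
polyhedra which fit together to form the required orbifold.
\end{abstract}
\maketitle

\section{Introduction}

Riley \cite{Riley} was led by computer experiments to a family of
Kleinian groups with two parabolic generators, which he named Heckoid
groups. Following Agol \cite{Agol}, Lee and Sakuma \cite{LS} defined these
groups combinatorially. They proved that each of them is a geometrically
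finite Kleinian group, and that it is a quotient of the $2$-bridge link
groups whose slopes lie in a certain orbit in the Farey tessellation.

The first of these results is the difficult one. Its proof in \cite{LS}
examines the bad, spherical, toric and annular suborbifolds and the
turnovers of a $3$-orbifold, and then applies the hyperbolization
theorems for Haken orbifolds and for Haken pared orbifolds.
Later accounts, such as \cite{AOPSY} and \cite{Chesebro}, quote this proof.

Our aim is to prove all the main results of \cite{LS} by elementary means.
The epimorphisms come from three automorphisms of the free group of rank
two. The Kleinian group is obtained by gluing ideal tetrahedra and one
ideal antiprism, all given by explicit coordinates. The only real issue is
to show that none of them degenerates, and this follows from the summation
identity \eqref{eq:green}. Besides textbook topology and hyperbolic
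geometry, we use Nielsen's theorem on the free group of rank two, and the
fact that a complete hyperbolic orbifold is a quotient of hyperbolic space.

The polyhedral decomposition itself is not new. The layered tetrahedra go
back to J{\o}rgensen (see \cite{FH}), and the fold which closes them up to
Sakuma and Weeks \cite{SW}. Chesebro \cite{Chesebro} computes their shapes
by Farey recursion and decomposes convex cores of Heckoid orbifolds; for
the role of antiprisms, or drums, in such decompositions see also
\cite{drums} and its references. For punctured torus bundles and $2$-bridge
links, Gu\'eritaud and Futer \cite{GF} proved nondegeneracy by maximizing
volume, and an extension of that method to cone manifolds is proposed in
\cite[Section~9]{LS2}. We follow instead a ray of Keen and Series \cite{KS}
beyond the Riley slice, as in the program announced by Akiyoshi, Sakuma,
Wada and Yamashita \cite[Preface]{ASWY}. A description of the relevant
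branch of the trace polynomial by positivity of real parts is quoted from a
companion paper in \cite[Theorem~2.4]{Martin}. We use none of these results.
Our contribution is the system of inequalities in
Definition~\ref{def:admissible}, together with the short proof that it
persists along the whole ray.

Section~\ref{sec:results} states the theorems, and Section~\ref{sec:epi}
constructs the epimorphisms. We choose the root in
Section~\ref{sec:markoff}, glue the polyhedra in Section~\ref{sec:polyhedra},
and obtain the Kleinian group in Section~\ref{sec:kleinian}.
Fundamental groups of orbifolds are always taken in the orbifold sense.

\section{Main results}
\label{sec:results}

Let $\OO$, $\TT$ and $\PS$ be the quotients of $\RR^2-\ZZ^2$ by the groups
\[
\{v\mapsto \pm v+w\},\qquad \{v\mapsto v+w\},\qquad \{v\mapsto \pm v+2w\}
\qquad (w\in\ZZ^2).
\]
They are the $(2,2,2,\infty)$-orbifold, the once-punctured torus and the
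four-punctured sphere. Thus $\pi_1(\TT)$ and $\pi_1(\PS)$ are normal
subgroups, of index $2$ and $4$, of
\[
\pi_1(\OO)=\langle P,Q,R \mid P^2=Q^2=R^2=1\rangle .
\]
A line of slope $s\in\QQQ=\QQ\cup\{\infty\}$ missing $(\frac12\ZZ)^2$
projects to a loop $\beta_s$ in $\TT$ or $\OO$, and to a loop
$\alpha_s=\beta_s^2$ in $\PS$. Loops stand for group elements up to
conjugation and inversion. The generators are chosen so that
$\beta_\infty=PQ$, $\beta_0=RQ$, and $PQR$ surrounds the puncture of $\OO$.
In $\pi_1(\OO)$, a loop around a puncture of $\PS$ then represents $PQR$,
and a loop around the puncture of $\TT$ represents $(PQR)^2$.

The group of the $2$-bridge link $K(s)$ is
\[
G(K(s))=\pi_1(\PS)/\llangle\alpha_\infty,\alpha_s\rrangle .
\]
The group $\pi_1(\PS)/\llangle\alpha_\infty\rrangle$ of its upper tangle is
freely generated by meridians of the two strings, joined along the core
tunnel. This pair, and its image in any quotient, is the
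{\it upper meridian pair}. It is defined up to order, inversion of either
member, and simultaneous conjugation.

Fix $r\in\QQ$ and an integer or half-integer $n>1$. Put $m=2n\ge3$ and
\[
\hG=\pi_1(\OO)/\llangle\beta_\infty^2,\beta_r^m\rrangle .
\]
The {\it Heckoid group} $G(r;n)$ is the image of $\pi_1(\PS)$ in $\hG$.
When $n$ is an integer, it is defined in \cite{LS} as
$\pi_1(\PS)/\llangle\alpha_\infty,\alpha_r^n\rrangle$; the two definitions
agree by Lemma~\ref{lem:deck} below. Since $\alpha_\infty=1$ in $\hG$, the
group $G(r;n)$ is generated by its upper meridian pair.

The next three theorems are Theorems~2.2, 2.3 and 2.4 of \cite{LS}.

\begin{theorem}
\label{thm:kleinian}
There is an isomorphism from $G(r;n)$ onto a geometrically finite Kleinian
group which takes both members of the upper meridian pair to parabolic
transformations.
\end{theorem}

Let $\Gamma(r;n)$ be the group of automorphisms of the Farey tessellation
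generated by the reflections $s\mapsto 2k-s$ $(k\in\ZZ)$ and by the
parabolic transformation which fixes $r$ and shifts its neighbors by $m$
places.

\begin{theorem}
\label{thm:epi}
If the $\Gamma(r;n)$-orbit of $\infty$ contains $s$ or $s+1$, then
$G(K(s))$ admits an epimorphism onto $G(r;n)$ which preserves the upper
meridian pair.
\end{theorem}

\begin{theorem}
\label{thm:orbit}
If $s,s'\in\QQQ$ are equivalent under $\Gamma(r;n)$, then $\alpha_{s'}$ is
conjugate in $G(r;n)$ to $\alpha_s^{\pm1}$. In particular, $\alpha_s=1$ in
$G(r;n)$ for every $s$ in the orbit of $\infty$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:epi} and \ref{thm:orbit}}
\label{sec:epi}

The idea of this section is that of \cite{ORS} and \cite{LS}, with
substitutions in a free group taking the place of homeomorphisms of
$3$-orbifolds.

\begin{lemma}
\label{lem:deck}
Every conjugate of $\alpha_s$ in $\pi_1(\OO)$ is conjugate to
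$\alpha_s^{\pm1}$ in $\pi_1(\PS)$. Hence, for $n\in\ZZ$, the set
$\{\alpha_\infty,\alpha_r^n\}$ has the same normal closure in both groups.
\end{lemma}

\begin{proof}
The covering transformations of $\PS\to\OO$ are induced by the maps
$v\mapsto\pm v+w$, which preserve slopes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
By Nielsen's theorem \cite[Proposition~I.4.5]{LySch}, an automorphism of the
free group $\pi_1(\TT)$ which is trivial on homology is inner. So an
automorphism with homology matrix $g\in GL(2,\ZZ)$ agrees, up to
conjugation, with the one induced by the linear map $g$ of $\TT$. In
particular, it takes $\beta_s$ to $\beta_{g(s)}$.

Choose bases $(u,v)$ and $(u',v')$ of $\pi_1(\TT)$ with $u=\beta_\infty$,
$v=\beta_0$ and $u'=\beta_r$. The automorphisms
\[
(u,v)\mapsto(u^{-1},v),\qquad (u,v)\mapsto(u,vu^2),\qquad
(u',v')\mapsto(u',v'u'^{\,m})
\]
act on slopes as $s\mapsto-s$, as $s\mapsto s\pm2$, and as a shift by $m$
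places around $r$. These three maps generate $\Gamma(r;n)$. Since
$u^2=u'^{\,m}=1$ in $\hG$, none of the three automorphisms changes the image
of any element in $\hG$. Therefore $\beta_{s'}$ is conjugate to
$\beta_s^{\pm1}$ in $\hG$. Now take squares and apply Lemma~\ref{lem:deck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
If $s$ lies in the orbit of $\infty$, then $\pi_1(\PS)\to G(r;n)$ kills
$\alpha_\infty$ and $\alpha_s$, and so induces the required epimorphism.
The shear $(x_1,x_2)\mapsto(x_1,x_1+x_2)$ induces a half twist of $\PS$
along $\alpha_\infty$, which takes $\alpha_s$ to $\alpha_{s+1}$ and extends
over the upper tangle preserving the core tunnel. It gives an isomorphism
$G(K(s))\cong G(K(s+1))$ which preserves the upper meridian pair, and this
settles the other case.
\end{proof}

\section{Admissible Markoff maps}
\label{sec:markoff}

In this section and the next, we assume $0<r<1$.
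Let $\sigma_0,\dots,\sigma_N$ be the Farey triangles crossed, in this order,
by the geodesic from $\infty$ to $r$. Thus $\sigma_0=\langle\infty,0,1\rangle$
and $\sigma_1=\langle0,\frac12,1\rangle$. For $0\le j<N$, we call the common
edge of $\sigma_j$ and $\sigma_{j+1}$ a {\it rung}, and write it as
$[a_j,b_j]$ with $a_j<r<b_j$. Let $V$ be the set of endpoints of rungs.

The triangles $\sigma_j$ containing a given $s\in V$ form its {\it fan}
\[
\langle s,s_0,s_1\rangle,\ \langle s,s_1,s_2\rangle,\ \dots,\
\langle s,s_k,s_{k+1}\rangle\qquad(k\ge1),
\]
listed in the order in which they are crossed. The rungs at $s$ join it to
$s_1,\dots,s_k$. If $s<r$, then $[s_0,s_1]$ is a rung unless $s_0=\infty$,
and $[s_{k+1},s_k]$ is a rung unless $s_{k+1}=r$. If $s>r$, the same holds
for $[s_1,s_0]$ and $[s_k,s_{k+1}]$.

For $t\in\CC$, define $\phi=\phi_t:\QQQ\to\CC$ by
\[
\phi(\infty)=0,\qquad \phi(0)=t,\qquad \phi(1)=-it
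\]
and by the first of the relations
\begin{equation}
\label{eq:markoff}
z+w=xy,\qquad zw=x^2+y^2,\qquad x^2+y^2+z^2=xyz .
\end{equation}
Here $x,y,z,w$ are the values of $\phi$ at $a,b,c,d$, for any two adjacent
Farey triangles $\langle a,b,c\rangle$ and $\langle a,b,d\rangle$. The other
two relations follow. Indeed, $x^2+y^2+z^2-xyz=x^2+y^2-zw$ has the same
value on adjacent triangles, and vanishes on $\sigma_0$. So $\phi$ is a
Markoff map in the sense of Bowditch \cite{Bowditch2}. By induction on $p$,
for a reduced fraction $q/p\in[0,1]$, the value $\phi_t(q/p)$ is a
polynomial in $t$ with leading term $(-i)^qt^p$ and no constant term.

\begin{definition}
\label{def:admissible}
The parameter $t$ is {\it admissible} if $\phi(r)$ is real and positive,
$\phi$ has no zero in $V$, and the principal arguments
$\theta(s)=\arg\phi(s)$ satisfy
\begin{align}
&\theta(b_j)<0<\theta(a_j) &&(0\le j<N),\label{eq:sign}\\
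&\theta(a_j)-\theta(b_j)<\pi/2 &&(1\le j<N).\label{eq:acute}
\end{align}
\end{definition}

For admissible $t$ we have $\theta(0)-\theta(1)=\pi/2$, and hence
$|\theta|<\pi/2$ on all of $V$.

\begin{lemma}
\label{lem:closed}
If $t$ is a limit of admissible parameters and $\phi_t(r)\ne0$, then $t$ is
admissible.
\end{lemma}

\begin{proof}
We have $\phi(r)>0$ and $t\ne0$. Since $t$ and $-it$ are not both real, the
relation $z+w=xy$ shows that
\begin{equation}
\label{eq:nonreal}
\text{$\phi$ is not real at all three vertices of any Farey triangle.}
\end{equation}
By continuity, $\phi(a)\overline{\phi(b)}$ lies in the closed first quadrant
when $[a,b]$ is a rung or one of the edges $[a_{N-1},r]$, $[r,b_{N-1}]$.

Suppose that $x=\phi(s)$ is real for some $s\in V$. We assume $s<r$; for
$s>r$, reverse the signs of the imaginary parts below. Let
$y_l=\phi(s_l)$ be the values on the fan of $s$. Multiply
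$xy_l=y_{l-1}+y_{l+1}$ by $\overline{y_l}$, take imaginary parts, and sum
over $l$. The inner terms cancel, leaving the discrete Green formula
\begin{equation}
\label{eq:green}
(\im x)\sum_{l=1}^k|y_l|^2
=\im(y_0\overline{y_1})+\im(y_{k+1}\overline{y_k}).
\end{equation}
Both terms on the right are nonnegative, so both vanish. Thus
$y_{k+1}\overline{y_k}\ge0$, that is, $y_k$ and $y_{k+1}$ lie on one closed
ray from the origin. If $x=0$, then $y_k^2+y_{k+1}^2=0$ forces
$y_k=y_{k+1}=0$, contrary to \eqref{eq:nonreal}. This proves that $\phi$ has
no zero in $V$. So $y_k$ and $y_{k+1}$ are nonzero. As
$\im y_k\le0\le\im y_{k+1}$, their common ray is real, again contrary to
\eqref{eq:nonreal}. Hence $\phi$ takes no real value on $V$. By continuity,
\eqref{eq:sign} holds, and $\theta(a)-\theta(b)\le\pi/2$ on every rung
$[a,b]$.

Suppose that equality holds for $[a,b]=[a_j,b_j]$ with $j\ge1$. Let $c$ and
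$d$ be the third vertices of $\sigma_j$ and $\sigma_{j+1}$, and use the
notation of \eqref{eq:markoff}. Each of $c,d$ either equals $r$ or spans a
rung with $a$ or $b$. Therefore $\theta(c)$ and $\theta(d)$ lie in
\[
[\theta(a)-\pi/2,\ \theta(b)+\pi/2]=[\theta(b),\theta(a)].
\]
So $z/y$ and $w/y$ are nonzero numbers in the closed first quadrant. Their
product $1+(x/y)^2$ is real, because $x/y$ is purely imaginary. Hence they
are both real or both purely imaginary, and so is their sum $x$. Then $x$
or $y$ is real, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:root}
For every $\tau>0$ there is an admissible $t$ with $\phi_t(r)=\tau$.
\end{proposition}

\begin{proof}
Let $I\subset(0,\infty)$ be the set of $\tau$ for which this holds. The
nonconstant polynomial $t\mapsto\phi_t(r)$ is an open and proper map. So $I$
is open, since \eqref{eq:sign} and \eqref{eq:acute} are strict, and $I$ is
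closed in $(0,\infty)$ by Lemma~\ref{lem:closed}.

It remains to see that $I\neq\emptyset$. Write $r=q/p$. As $\tau\to\infty$,
the polynomial $\tau^{-1}\phi_{\tau^{1/p}\xi}(r)$ in $\xi$ tends to
$(-i)^q\xi^p$. Hence $\phi_t(r)=\tau$ has a solution
$t=\tau^{1/p}(e^{\pi ir/2}+o(1))$. Let $[a,b]$ be a rung whose endpoints
have denominators $p_a$ and $p_b$. Then
\[
p_a(r-a)+p_b(b-r)\le\max(p_a,p_b)\,(b-a)=1/\min(p_a,p_b)\le1 .
\]
The first inequality is strict unless $p_a=p_b$, that is, unless
$[a,b]=[0,1]$. The leading terms of $\phi_t(a)$ and $\phi_t(b)$ give
\[
\theta(a)\to\tfrac{\pi}{2}\,p_a(r-a)>0,\qquad
\theta(b)\to-\tfrac{\pi}{2}\,p_b(b-r)<0 .
\]
So $t$ is admissible for large $\tau$.
\end{proof}

\section{Polyhedral description of the orbifold}
\label{sec:polyhedra}

Put $\eta=\pi/m$ and $\tau=2\cos\eta$, which is positive because $m\ge3$.
Fix an admissible $t$ with $\phi(r)=\tau$.

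An ideal polyhedron is {\it decorated} if a horoball is chosen at each
vertex. The {\it $\lambda$-length} of an edge is $e^{\delta/2}$, where
$\delta$ is the signed distance between the horoballs at its ends. A
decorated ideal triangle is determined up to isometry by its three
$\lambda$-lengths \cite{Penner}. We record a horoball by a nonzero vector
$(\xi_1,\xi_2)\in\CC^2$: in the upper half space, it has center
$\xi_1/\xi_2$ and diameter $|\xi_2|^{-2}$, or height $|\xi_1|^2$ if
$\xi_2=0$. This correspondence is $SL(2,\CC)$-equivariant
(cf.\ \cite{Mathews}). The edge $uv$ has $\lambda$-length $|\det(u,v)|$.
On the horosphere of $u$, identified with $\CC$, the points of the edges
$uv$ and $uv'$ differ by
\begin{equation}
\label{eq:link}
\frac{\det(v,v')}{\det(u,v)\det(u,v')}.
\end{equation}
Both facts are checked by taking $u=(1,0)$.

We now define decorated polyhedra whose edges are labeled by slopes, in such
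a way that {\it every edge of slope $s$ has $\lambda$-length $|\phi(s)|$}.

\subsection*{The tetrahedra}
For $1\le j<N$, let $[a,b]=[a_j,b_j]$, $\sigma_j=\langle a,b,c\rangle$ and
$\sigma_{j+1}=\langle a,b,d\rangle$. In the notation of \eqref{eq:markoff},
let $\Delta_j$ be the tetrahedron with vertices
\[
(1,0),\qquad (y/z,\,x),\qquad (0,z),\qquad (-x/z,\,y).
\]
In this cyclic order they form a quadrilateral whose sides have
$\lambda$-lengths $|x|,|y|,|x|,|y|$, and whose diagonals have
$\lambda$-lengths $|z|$ and $|x^2+y^2|/|z|=|w|$. We give these edges the
slopes $a,b,a,b,c,d$.

The link of the first vertex is similar to the triangle with vertices
$y^2,0,-x^2$, which lie on the edges of slopes $a,c,b$. It is nondegenerate,
since $0<2\theta(a)-2\theta(b)<\pi$. The argument of $x^2+y^2=zw$ between
$2\theta(b)$ and $2\theta(a)$ equals $\theta(c)+\theta(d)$, as both numbers
lie in $(-\pi,\pi)$. Opposite edges of an ideal tetrahedron have equal
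angles, so the dihedral angles of $\Delta_j$ are
\begin{equation}
\label{eq:tetra}
\begin{cases}
\theta(c)+\theta(d)-2\theta(b) & \text{at slope $a$},\\
2\theta(a)-\theta(c)-\theta(d) & \text{at slope $b$},\\
\pi-2(\theta(a)-\theta(b)) & \text{at slopes $c$ and $d$}.
\end{cases}
\end{equation}

\subsection*{The antiprism}
Let $[a,b]$ be the last rung, $x=\phi(a)$ and $y=\phi(b)$. The relation
$x^2+y^2+\tau^2=\tau xy$ says that
$(x-e^{-i\eta}y)(x-e^{i\eta}y)=-\tau^2$. Writing the two factors as
$i\tau e^{\zeta}$ and $i\tau e^{-\zeta}$, we get
\[
y=2\cot\eta\,\sinh\zeta,\qquad x=2\cot\eta\,\sinh(\zeta+i\eta).
\]
Since $\re y>0$, we have $\re\zeta\ne0$. Since $\im y<0<\im x$, we may choose
$\zeta$ with $-\eta<\im\zeta<0$. For $l\in\ZZ$, put
\[
u_l=\sqrt{\cot\eta}\,(e^{\zeta/2+il\eta},e^{-\zeta/2-il\eta}),\qquad
v_l=\sqrt{\cot\eta}\,(e^{-\zeta/2+il\eta},e^{\zeta/2-il\eta}).
\]
These horoballs have centers $e^{\pm\zeta+2il\eta}$. In the Klein model, the
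centers form two regular $m$-gons with a common axis in distinct parallel
planes, and the longitude of $v_l$ lies strictly between those of $u_l$ and
$u_{l+1}$. Their convex hull is therefore an antiprism $A$, with lateral
faces $u_lv_lu_{l+1}$ and $v_{l-1}u_lv_l$. We have
\begin{gather*}
\det(u_{l+1},v_l)=x,\qquad \det(u_l,v_l)=y,\\
\det(u_{l+1},u_l)=\det(v_{l+1},v_l)=i\tau,
\end{gather*}
and we give the corresponding edges the slopes $a$, $b$ and $r$. The rotation
$\rho:\xi\mapsto e^{2i\eta}\xi$ and the half turn $\xi\mapsto1/\xi$ preserve
$A$ with its labels, and generate a group which is transitive on the
vertices.

The link of $u_0$ is a quadrilateral with vertices on the edges to
$u_{-1},v_{-1},v_0,u_1$, of slopes $r,a,b,r$. By \eqref{eq:link}, its first
three sides are the vectors $y^2,\tau^2,x^2$, divided by $i\tau xy$. As
$y^2+\tau^2+x^2=\tau xy$, the dihedral angles of $A$ are
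\begin{equation}
\label{eq:drum}
\begin{cases}
\pi+2\theta(b) & \text{at slope $a$},\\
\pi-2\theta(a) & \text{at slope $b$},\\
\theta(a)-\theta(b) & \text{at slope $r$}.
\end{cases}
\end{equation}

\subsection*{The gluing}
The {\it arc of slope $s$} in $\TT$ is the image of the lines of slope $s$
through $\ZZ^2$. For $1\le j\le N$, let $T_j$ be a copy of $\TT$, divided
into two ideal triangles by the arcs whose slopes are the vertices of
$\sigma_j$. We make the following identifications, by isometries of ideal
triangles.
\begin{enumerate}
\item
The triangulations $T_j$ and $T_{j+1}$ differ by exchanging the diagonal of
a parallelogram with sides of slopes $a_j,b_j$. Insert $\Delta_j$ between
them, matching its quadrilateral with this parallelogram. The two faces at
its edge of slope $c$ are attached to $T_j$, and the other two to $T_{j+1}$.
\item
The quotient $A/\langle\rho\rangle$ is a $2$-handle with a singular axis of
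order $m$. Its lateral boundary is an annulus made of two triangles.
Attach this annulus, matching slopes, to $T_N$ cut along the arc of slope
$r$. Call the resulting complex $Y$.
\item
The involution $(x_1,x_2)\mapsto(x_1,x_1-x_2)$ of $T_1$ fixes the arc of
slope $\frac12$ pointwise, exchanges the arcs of slopes $0$ and $1$, and
exchanges the two triangles. Fold $T_1$ by this involution. Call the result
$M$, and let $\ell\subset M$ be the common image of the arcs of slopes $0$
and $1$.
\end{enumerate}
All triangular faces are now paired. Since the fold reverses the orientation
of $T_1$, the cells of $M$ can be oriented coherently.

\begin{proposition}
\label{prop:geometry}
$M$ is a complete orientable hyperbolic orbifold of finite volume with
totally geodesic boundary. Its singular set consists of $\ell$, of order $2$,
and the axis of $A/\langle\rho\rangle$, of order $m$. A loop around the
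puncture of $T_N$ has parabolic holonomy.
\end{proposition}

\begin{proof}
All face pairings preserve $\lambda$-lengths; for the fold, this is because
$|\phi(0)|=|\phi(1)|$. Hence they match the horoballs. They also respect the
orientation of the arcs by increasing $x_1$. So the pairings around an
interior edge compose to the identity on that edge, and the local structure
there is determined by the sum of the dihedral angles.

Let $s\in V-\{0,1\}$, and put $\theta_l=\theta(s_l)$ on its fan. The edge of
slope $s$ is surrounded by one cell below, by the $k$ tetrahedra of the rungs
at $s$, each occurring once on either side, and by one cell above. For
$s<r$, formulas \eqref{eq:tetra} and \eqref{eq:drum} give the telescoping sum
\[
\bigl(\pi-2(\theta_0-\theta_1)\bigr)
+2\sum_{l=1}^k(\theta_{l-1}-2\theta_l+\theta_{l+1})
+\bigl(\pi-2(\theta_{k+1}-\theta_k)\bigr)=2\pi .
\]
This includes the case where the cell above is the antiprism, since
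$\theta(r)=0$. For $s>r$, change the signs of all the $\theta_l$. For
$s=\frac12$, the fold takes the place of the cell below, and the formula
remains correct because its first term is $\pi-2(\theta(0)-\theta(1))=0$.

For $s=0$ and $s=1$, the first term and the summand $l=1$ are absent. The two
remaining sums are $\pi-2(\theta(\frac12)-\theta(1))$ and
$\pi-2(\theta(0)-\theta(\frac12))$. Their total, the angle around $\ell$,
is $\pi$.

Finally, let $[a,b]$ be the last rung. At the edge of slope $r$, the
antiprism contributes $\theta(a)-\theta(b)$ twice, and $\Delta_{N-1}$
contributes $\pi-2(\theta(a)-\theta(b))$. (If $N=1$, there is no tetrahedron
and this last number is $0$.) The total is $\pi$. So the quotients of the
two $m$-gons join to form a totally geodesic boundary.

Shrink all horoballs by the same large amount. Their intersections with the
cells then fit together to form a cusp neighborhood with relatively compact
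complement. Depth in the horoballs, extended by zero, is a proper
$1$-Lipschitz function on $M$. Hence $M$ is complete. Its volume is finite,
since it consists of finitely many cells of finite volume.

On the boundary of the cusp neighborhood, the loop around the puncture of
$T_N$ runs along three sides of each of the two vertex links of
$A/\langle\rho\rangle$. It is homotopic to the union of their fourth sides.
This is a closed horocycle in $\partial M$, so its holonomy is parabolic.
\end{proof}

The involution $v\mapsto-v$ of $\TT$ exchanges the two triangles of each
$T_j$ and commutes with the fold. It extends over $\Delta_j$ as the half turn
exchanging opposite vertices of the quadrilateral, and over
$A/\langle\rho\rangle$ as $\xi\mapsto1/\xi$. It thus defines an
orientation-preserving isometric involution $\iota$ of $M$.

\begin{proposition}
\label{prop:group}
There is an isomorphism $\hG\cong\pi_1(M/\iota)$ under which $(PQR)^2$
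corresponds to a loop around the puncture of $T_N$.
\end{proposition}

\begin{proof}
The stack of tetrahedra deformation retracts onto $T_1$, and the resulting
map $T_N\to T_1$ is homotopic to the identity of $\TT$. The $2$-handle is
attached along $\beta_r$. By van Kampen's theorem,
$\pi_1(Y)=\pi_1(\TT)/\llangle\beta_r^m\rrangle$.

Let $Y'$ be $Y$ with the arcs of slopes $0$ and $1$ removed. Their points
have half-space neighborhoods in $Y$, so $\pi_1(Y')=\pi_1(Y)$. What remains
of $T_1$ is an open parallelogram $E$, and $M-\ell$ is obtained from $Y'$ by
folding $E$ along a diagonal. Both $E$ and its image are contractible, so
$\pi_1(M-\ell)=\pi_1(Y')$.

A vertical loop $\beta_\infty$ in $T_1$ crosses each of the two removed arcs
once, and is folded onto a segment crossing $\ell$ once. Push it off these
arcs by two small detours in $Y'$. In $M$, the two detours form a meridian
of $\ell$, and the rest of the loop backtracks. Restoring $\ell$, with order
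$2$, therefore gives
\[
\pi_1(M)=\pi_1(\TT)/\llangle\beta_\infty^2,\beta_r^m\rrangle .
\]

Take the center of $E$ as the base point. It is fixed by $\iota$, and all
the maps above commute with $\iota$. Hence $\pi_1(\TT)\to\pi_1(M)$ extends
to an epimorphism
\[
\pi_1(\OO)=\pi_1(\TT)\rtimes\langle\iota\rangle\longrightarrow
\pi_1(M)\rtimes\langle\iota\rangle=\pi_1(M/\iota)
\]
with the same kernel. This kernel is normal in $\pi_1(\OO)$, so it is also
the normal closure of $\{\beta_\infty^2,\beta_r^m\}$ in $\pi_1(\OO)$.
\end{proof}

\begin{remark}
For $r=\frac12$, we have $\phi(r)=-it^2$ and $t=\sqrt\tau\,e^{\pi i/4}$. There
are no tetrahedra, and $A$ is right-angled; for $m=3$ it is the regular ideal
octahedron. For $r=\frac13$ and $m=3$, the equation is $t^3-t=i$, and the
admissible root is approximately $1.1615+0.3412\,i$.
\end{remark}

\section{Heckoid groups as Kleinian groups}
\label{sec:kleinian}

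We use two standard facts. First, a complete connected hyperbolic
$3$-orbifold without boundary is the quotient of $\HH^3$ by a discrete group
of isometries \cite[Section~13.3]{Ratcliffe}. Second, a finitely generated
Kleinian group is geometrically finite if its convex core has finite volume;
this is one of the usual equivalent definitions (cf.\ \cite{Bowditch1}).

\begin{proof}[Proof of Theorem~\ref{thm:kleinian}]
It suffices to embed $\hG$ as a discrete subgroup of $PSL(2,\CC)$ so that
$PQR$ is parabolic and $C/\hG$ has finite volume for some nonempty closed
convex invariant set $C\subset\HH^3$. Indeed, $G(r;n)$ is generated by its
upper meridian pair, whose members are conjugate in $\hG$ to $(PQR)^{\pm1}$.
It has index at most $4$ in $\hG$, so $C/G(r;n)$, which contains its convex
core, has finite volume.

The shear $(x_1,x_2)\mapsto(x_1,x_1+x_2)$ induces a homeomorphism of $\OO$
which preserves $\beta_\infty$ and takes $\beta_r$ to $\beta_{r+1}$. So we
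may assume $0\le r<1$.

If $r=0$, put $J=PQ$. Then
\[
\hG=\langle J,Q,R\mid J^2=Q^2=R^2=(JQ)^2=(RQ)^m=1\rangle
\]
is the reflection group of a hyperbolic triangle with angles $\pi/2$,
$\pi/m$ and $0$, and $PQR=JR$ is parabolic. Use the inclusion
$\operatorname{Isom}(\HH^2)=PGL(2,\RR)\subset PSL(2,\CC)$, and take
$C=\HH^2$.

If $0<r<1$, then by Proposition~\ref{prop:geometry} the double of $M/\iota$
along its boundary is a complete orientable hyperbolic orbifold
$\HH^3/\Lambda$. Let $C\subset\HH^3$ be a component of the preimage of
$M/\iota$. It is bounded by disjoint planes, so it is convex, and in
particular simply connected. Its stabilizer in $\Lambda$ is therefore
$\pi_1(M/\iota)$, which is $\hG$ by Proposition~\ref{prop:group}. The
quotient $C/\hG=M/\iota$ has finite volume. By the same two propositions,
$(PQR)^2$ is parabolic, and hence so is $PQR$.
\end{proof}

\end{document}
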